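\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\newcommand{\ca}{\mathscr{A}}
\newcommand{\ck}{\mathscr{K}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\crr}{\mathscr{R}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\cv}{\mathscr{V}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\cx}{\mathscr{X}}
\newcommand{\CCh}{\mathscr{C}\mathbf{h}}
\newcommand{\okf}{\mathsf{K}_{\mathrm{orb}}}
\newcommand{\ok}{K_{\mathrm{orb}}}
\newcommand{\oa}{A^{\bullet}_{\mathrm{orb}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{result}{Main Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
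\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Stringy K-theory without curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jarvis, Kaufmann and Kimura that the
stringy K-theory and the stringy Chow ring of a smooth projective $G$-variety
are pre-$G$-Frobenius algebras, isomorphic as rings under the stringy Chern
character. The one difficult point is that a certain rational K-theory class
is the class of a vector bundle. Earlier proofs draw this from the theory of
Riemann surfaces. We obtain it by following the eigenvalues of a single loop of
unitary matrices. The same proof applies to Deligne-Mumford stacks and to
almost complex manifolds, and it answers a question of Hepworth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main results of
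Jarvis, Kaufmann and Kimura \cite{JKK}. To a smooth projective variety $X$ with
an action of a finite group $G$ they attach two rings, the \emph{stringy Chow
ring} $\ca(X,G)$ and the \emph{stringy K-theory} $\ck(X,G)$, together with a
ring isomorphism between them, the \emph{stringy Chern character}.

Both products use the Euler class of a rational combination $\crr$ of
eigenbundles of $TX$, so everything depends on knowing that $\crr$ is the class
of a vector bundle. This comes down to the following fact. If three unitary
$d\times d$ matrices have product $1$ and no common fixed vector, then the
arguments of all their eigenvalues, taken in $[0,2\pi)$, add up to at least
$2\pi d$.

Our proof of this fact is that along the loop $u_1^tu_2^tu_3^t$, $0\le t\le1$,
each of the $d$ eigenvalues moves counterclockwise, and so must go around the
circle at least once.

\subsection{Notation and conventions}

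We work over $\mathbb C$. Chow rings, K-groups and cohomology have rational
coefficients, and $[a,b]=aba^{-1}b^{-1}$. The common fixed scheme
$X^{g,h,\dots}$ of $g,h,\ldots\in G$ is smooth, and its tangent bundle is the
fixed part of $TX$. Ranks and dimensions are locally constant functions. A class
and its restriction to a smaller fixed locus are denoted by the same symbol.

A class in $K(Y)$ is \emph{effective} if it is the class of a vector bundle. The
letter $F$ stands for either $A^\bullet$ or $K$. Accordingly, the \emph{Euler
class} $e(E)\in F(Y)$ of a bundle $E$ is $c_{\mathrm{top}}(E)$ or
$\lambda_{-1}(E^*)$. In both theories $\int_Y$ is push-forward to a point.

\subsection{Background and motivation}

Chen and Ruan \cite{CR} and Fantechi and G\"ottsche \cite{FG} defined their
products with an obstruction bundle built from branched covers of
$\mathbb P^1$. In \cite[\S8]{JKK} the class $\crr$ is shown to be effective by
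identifying it with that bundle through the Eichler trace formula. For stacks
this is followed by a descent argument on moduli of admissible covers.

Simpler proofs have appeared since. Hu and Wang \cite{HW} use the orbifold index
theorem. Hepworth \cite{He} splits $TX$ into isotypic parts, which reduces the
problem to the inequality above, and he takes the inequality from Chen and
Ruan's dimension formula for orbifold Riemann surfaces. He asks for an
elementary proof of it, observing that this would free the theory from Riemann
surfaces altogether \cite[Question~8]{He}. Edidin, Jarvis and Kimura \cite{EJK}
make a similar reduction and quote the inequality from Falbel and Wentworth
\cite[\S2.2]{FW}. The proof there uses the stable parabolic bundle that Mehta
and Seshadri attach to a unitary representation, and Grothendieck's splitting
theorem. (A second approach for three matrices, through Lagrangian involutions,
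is also indicated in \cite{FW}.)

Our contribution is the direct proof of this inequality in
Lemma~\ref{lm:loop}. The principle behind it, that eigenvalues rotate
monotonically along a positive path, is classical and goes back to Krein; see
\cite[\S2]{LM}, and see \cite{NS} for early estimates on products of unitary
matrices. We prove the case that we need. The isotypic reduction is that of
\cite{He,EJK}. The formal arguments with excess intersections and Riemann-Roch
are those of \cite{JKK}, shortened and given in full. No result of
\cite{JKK,He,EJK,FW} is assumed.

\subsection{Summary and discussion of main results}

The following definitions are those of \cite{JKK}.

\begin{df}
For $g\in G$ and $0\le q<1$, let $W_{g,q}$ be the subbundle of $TX|_{X^g}$ on
which $g$ acts by $e^{2\pi iq}$. Put $\cs_g:=\sum_q q\,W_{g,q}\in K(X^g)$. Its
rank is the \emph{age} of $g$. In $K(X^{g,h})$ put
\begin{equation}\label{eq:R}
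\crr(g,h):=\cs_g+\cs_h+\cs_{(gh)^{-1}}-TX+TX^{g,h}.
\end{equation}
\end{df}

Inverting $g$ replaces each $q\ne0$ by $1-q$. Hence
\begin{gather}
\cs_g+\cs_{g^{-1}}=TX-TX^g,\label{eq:inv}\\
\crr(g,h)=\cs_g+\cs_h-\cs_{gh}-TX^{gh}+TX^{g,h}.\label{eq:cob}
\end{gather}

\begin{df}
The space $\bigoplus_{g\in G}F(X^g)$, with its natural $G$-action $\rho$, is
denoted by $\ca(X,G)$ if $F=A^\bullet$ and by $\ck(X,G)$ if $F=K$. For
$u\in F(X^g)$ and $v\in F(X^h)$ the \emph{stringy product} is
\begin{equation}\label{eq:prod}
u*v:=\mu_*\bigl(uv\,e(\crr(g,h))\bigr),
\qquad \mu\colon X^{g,h}\hookrightarrow X^{gh}.
\end{equation}
The \emph{pairing} and the \emph{trace} are
\begin{align*}
\eta(u,v)&:=\int_{X^g}uv &&\text{if } gh=1,\\
\tau_{a,b}(u)&:=\int_{X^{a,b}}u\,e\bigl(TX^{a,b}+\cs_{[a,b]}\bigr)
&&\text{if } g=[a,b],
\end{align*}
and are zero otherwise. A class in $A^p(X^g)$ has \emph{degree} $p+\age(g)$.
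\end{df}

We prove the three Main Results of \cite{JKK} in the following form.

\begin{result}\label{res:one}
The classes whose Euler classes are taken above are effective. Both $\ca(X,G)$
and $\ck(X,G)$ are pre-$G$-Frobenius algebras (Definition~\ref{df:GFA}), and
their summands for $g=1$ are the ordinary rings $A^\bullet(X)$ and $K(X)$. On
$\ca(X,G)$ the product adds degrees, $\eta$ is supported in total degree
$\dim X$, and $\tau_{a,b}$ is supported in degree $0$.
\end{result}

\begin{result}\label{res:two}
The stringy Chern character
\[
\CCh\colon\ck(X,G)\to\ca(X,G),\qquad
\CCh(u):=\ch(u)\td(-\cs_g)\quad\text{for }u\in K(X^g),
\]
is a $G$-equivariant isomorphism of algebras which preserves every
$\tau_{a,b}$. If $f\colon X\to Y$ is an equivariant \'etale map of smooth
projective $G$-varieties, then $\CCh\circ f^*=f^*\circ\CCh$ and
\[
f_*\bigl(\CCh(u)\td(TX^g)\bigr)=\CCh(f_*u)\td(TY^g).
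\]
\end{result}

\begin{result}\label{res:three}
(See Section~\ref{sec:stack} for the definitions.) For a smooth
Deligne-Mumford stack $\cx$ with the resolution property, $\okf(\cx)$ and
$\oa(\cx)$ are pre-Frobenius algebras, and $\CCh\colon\okf(\cx)\to\oa(\cx)$ is a
homomorphism of unital rings.

If $\cx=[X/G]$, then $\ok(\cx):=\ck(X,G)^G$ is a pre-Frobenius algebra that does
not depend on the presentation of $\cx$. Moreover, $\CCh$ is the composite of a
ring homomorphism $\pi^*\colon\okf(\cx)\to\ok(\cx)$ and a trace-preserving ring
isomorphism $\ok(\cx)\to\oa(\cx)$.
\end{result}

Two side assertions of \cite{JKK} are left out because they are false as
stated: that every \'etale pullback respects the stringy product, and that the
Chern character of $\okf(\cx)$ preserves the trace. Remarks~\ref{rem:etale}
and~\ref{rem:trace} give counterexamples.

Section~\ref{sec:top} proves the topological versions. For completeness,
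Section~\ref{sec:FG} recalls why $\crr$ agrees with the obstruction bundle of
\cite{FG}. That bundle is defined by a curve, so a curve appears there, but no
other section depends on it. We do not revisit the supplementary results of
\cite{JKK} on discrete torsion, the splitting of $\pi^*$, twisted stable maps,
or symmetric products.

\section{Ordinary Chow rings and K-theory}\label{sec:ord}

In this section we collect the standard facts that we use, apart from
functoriality and the projection formula.

The Euler class of a bundle depends only on its class in rational K-theory.
Indeed, it is determined by the rank and by the series $c_t$ or $\lambda_t$, and
these are homomorphisms from the Grothendieck group to uniquely divisible
groups. So $e$ is defined on effective classes, where it takes sums to
products.

Consider a Cartesian square of smooth projective varieties whose maps are
finite and unramified, for example closed embeddings:
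\[
\begin{CD}
Y @>{i_1}>> Y_1\\
@V{i_2}VV @VV{j_1}V\\
Y_2 @>{j_2}>> Z.
\end{CD}
\]
Its \emph{excess bundle} $E=TZ/(TY_1+TY_2)$ on $Y$ has class
$TZ-TY_1-TY_2+TY$. The excess intersection formula
(\cite[\S\S6.3, 6.6]{Fu}, \cite[VI.1]{FL}) says that
\begin{equation}\label{eq:excess}
j_1^*j_{2*}v=i_{1*}\bigl(i_2^*v\cdot e(E)\bigr)\qquad\text{for }v\in F(Y_2).
\end{equation}

Finally, let $f\colon Y\to Z$ be a map of smooth projective varieties, let
$v\in K(Y)$, and let $E\in K(Y)$ be effective. The Grothendieck-Riemann-Roch
theorem \cite[\S15.2]{Fu} and the identity
$\ch\lambda_{-1}(E^*)=c_{\mathrm{top}}(E)\td(-E)$ \cite[I.5.3]{FL} together give
\begin{equation}\label{eq:GRR}
\ch f_*\bigl(v\,e(E)\bigr)=f_*\bigl(\ch(v)\,e(E)\td(TY-f^*TZ-E)\bigr).
\end{equation}

\section{The obstruction class is a vector bundle}\label{sec:key}

This section contains the main step. Let a finite group $H$ act linearly on the
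fibers of a vector bundle $W$. The base may be any variety, stack or
topological space. For $g\in H$, define $\cs_g(W)$ as before, with $W$ in place
of $TX$.

\begin{thm}\label{thm:eff}
If $g_1,\dots,g_n$ generate $H$ and $g_1\cdots g_n=1$, then the class
\[
\crr(W):=\sum_{j=1}^n\cs_{g_j}(W)-W+W^H
\]
is effective. So is $\cs_{[a,b]}(W)$ for all $a,b\in H$.
\end{thm}

Taking $W$ to be the restriction of $TX$ to $X^{g,h}$ or $X^{a,b}$ gives the
following.

\begin{crl}\label{crl:eff}
The classes $\crr(g,h)\in K(X^{g,h})$ and
$TX^{a,b}+\cs_{[a,b]}\in K(X^{a,b})$ are effective.
\end{crl}

We first treat the case in which the base is a point. A unitary operator $u$
can be written uniquely as $e^{2\pi iA}$, where $A$ is Hermitian with
eigenvalues in $[0,1)$. Its age is $\age(u):=\tr A$, and its fixed space is
$\ker A$.

\begin{lm}\label{lm:loop}
Let $u_1,\dots,u_n$ be unitary operators on a finite-dimensional Hermitian
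space $V$, with $u_1\cdots u_n=1$ and with common fixed space $V_0$. Then
$\sum_j\age(u_j)$ is an integer, and it is at least $\codim V_0$.
\end{lm}

\begin{proof}
Replacing $V$ by $V_0^\perp$, we may assume that $V_0=0$. Write
$u_j=e^{2\pi iA_j}$ as above, and for $0\le t\le1$ put
\[
U_0(t):=1,\qquad U_j(t):=e^{2\pi itA_1}\cdots e^{2\pi itA_j},\qquad U:=U_n.
\]
Then $U(0)=U(1)=1$, and
\[
U'=2\pi iBU,\qquad\text{where}\quad B:=\sum_jU_{j-1}A_jU_{j-1}^{-1}.
\]
The operator $B(t)$ is positive definite. Indeed, its summands are positive
semidefinite, so a vector $v$ with $\langle Bv,v\rangle=0$ is killed by each of
them. Then $A_1v=0$, so $U_1v=v$, so $A_2v=0$, and so on. Thus $v\in V_0=0$.

The eigenvalues of a matrix that depends continuously on $t\in[0,1]$ can be
labeled continuously \cite[II.5.2]{Ka}. Write those of $U(t)$ as
$e^{2\pi i\theta_k(t)}$ for $1\le k\le\dim V$, with $\theta_k$ continuous and
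$\theta_k(0)=0$. Each $\theta_k(1)$ is an integer. Taking the determinant of
$U(t)$ and using continuity gives
\[
\sum_k\theta_k(t)=t\sum_j\age(u_j).
\]
It therefore suffices to show that every $\theta_k(1)$ is positive.

Fix $\theta=\theta_k$ and $t<1$, and put $\lambda=e^{2\pi i\theta}$. Choose unit
vectors $v_s$ with $U(s)v_s=\lambda(s)v_s$, and let $s$ decrease to $t$ along a
sequence on which $v_s$ has a limit $v$. Then $U(t)v=\lambda(t)v$, and
$U(t)^*v=\overline{\lambda(t)}v$ by unitarity. Therefore
\[
\frac{\lambda(s)-\lambda(t)}{s-t}\,\langle v_s,v\rangle
=\Bigl\langle\frac{U(s)-U(t)}{s-t}\,v_s,\,v\Bigr\rangle
\longrightarrow 2\pi i\,\lambda(t)\,\langle B(t)v,v\rangle .
\]
It follows that $(\theta(s)-\theta(t))/(s-t)$ tends to
$\langle B(t)v,v\rangle>0$. So the maximum of $\theta$ on $[0,1]$ is not
attained at any $t<1$, and $\theta(1)>\theta(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
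Write $W=\bigoplus_VV\otimes W_V$, where $V$ runs over the irreducible unitary
representations of $H$ and $W_V$ is the vector bundle $\Hom_H(V,W)$. The group
acts only on the factors $V$, so $\cs_g(W)=\sum_V\age(g|_V)\,W_V$. Hence
\begin{equation}\label{eq:iso}
\crr(W)=\sum_Vr(V)\,W_V,\qquad r(V):=\sum_j\age(g_j|_V)-\codim V^H.
\end{equation}
By Lemma~\ref{lm:loop}, each $r(V)$ is a non-negative integer. So is each
$\age([a,b]|_V)$, because a commutator has determinant $1$.
\end{proof}

\section{Associativity and the Frobenius axioms}\label{sec:axioms}

In this section we prove Main Result~\ref{res:one}. The axioms of
\cite[\S3]{JKK} may be grouped as follows.

\begin{df}\label{df:GFA}
A \emph{pre-$G$-Frobenius algebra} is a $G$-graded algebra
$\cH=\bigoplus_g\cH_g$ with a $G$-action $\rho$, a bilinear form $\eta$ and
linear forms $\tau_{a,b}$ for $a,b\in G$, subject to these conditions.
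\begin{enumerate}
\item The product is associative and has a unit in $\cH_1$.
\item Each $\rho(\gamma)$ is an algebra automorphism that takes $\cH_g$ to
$\cH_{\gamma g\gamma^{-1}}$, is the identity on $\cH_\gamma$, preserves $\eta$,
and satisfies
$\tau_{\gamma a\gamma^{-1},\gamma b\gamma^{-1}}\circ\rho(\gamma)=\tau_{a,b}$.
\item If $u\in\cH_g$, then $u*v=(\rho(g)v)*u$.
\item The form $\eta$ is symmetric, pairs $\cH_g$ only with $\cH_{g^{-1}}$, and
satisfies $\eta(u*v,w)=\eta(u,v*w)$.
\item The form $\tau_{a,b}$ vanishes on $\cH_g$ unless $g=[a,b]$, and
$\tau_{a,b}=\tau_{aba^{-1},a^{-1}}$.
\end{enumerate}
When $G$ is trivial, this is called a \emph{pre-Frobenius algebra}.
\end{df}

\begin{proof}[Proof of Main Result~\ref{res:one}]
The product and the trace are defined by Corollary~\ref{crl:eff}. Let
$u\in F(X^g)$, $v\in F(X^h)$ and $w\in F(X^k)$.

(1) Inside $X^{gh}$, the loci $X^{g,h}$ and $X^{gh,k}$ meet in $X^{g,h,k}$,
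with excess class $E=TX^{gh}-TX^{g,h}-TX^{gh,k}+TX^{g,h,k}$. By
\eqref{eq:excess} and the projection formula, $(u*v)*w$ is the push-forward from
$X^{g,h,k}$ to $X^{ghk}$ of $uvw$ times the Euler class of
\[
\crr(g,h)+\crr(gh,k)+E=\cs_g+\cs_h+\cs_k-\cs_{ghk}-TX^{ghk}+TX^{g,h,k}.
\]
The equality is \eqref{eq:cob}. For $u*(v*w)$ we intersect $X^{h,k}$ and
$X^{g,hk}$ inside $X^{hk}$. The resulting class is
\[
\crr(h,k)+\crr(g,hk)+\bigl(TX^{hk}-TX^{h,k}-TX^{g,hk}+TX^{g,h,k}\bigr),
\]
which is the same by \eqref{eq:cob}. This proves associativity. Since
$\crr(1,g)=\crr(g,1)=0$, the class $1\in F(X)$ is a unit, and the product on
$F(X)$ is the ordinary one.

(2) The automorphism $\gamma$ of $X$ carries $X^g$ and $\cs_g$ to
$X^{\gamma g\gamma^{-1}}$ and $\cs_{\gamma g\gamma^{-1}}$, and so it respects all
of the definitions. It is the identity on $X^\gamma$.

(3) The pairs $(g,h)$ and $(ghg^{-1},g)$ have the same product and the same
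fixed locus. As $g$ acts trivially on this locus, $\rho(g)v$ and $v$ have the
same restriction to it, and so do $\cs_{ghg^{-1}}=\rho(g)\cs_h$ and $\cs_h$.
Thus \eqref{eq:prod} gives the same result for both sides.

(4) The first two properties hold by definition. In the third, both sides
vanish unless $ghk=1$. In that case
$\eta(u*v,w)=\int_{X^{g,h}}uvw\,e(\crr(g,h))$, which is cyclically symmetric by
\eqref{eq:R}.

(5) The pairs $(a,b)$ and $(aba^{-1},a^{-1})$ generate the same group and have
the same commutator.

Finally, taking ranks in \eqref{eq:cob} shows that the product adds degrees, and
taking ranks in \eqref{eq:inv} gives the degree of $\eta$. If
$u\in A^p(X^{[a,b]})$, then the integrand of $\tau_{a,b}(u)$ has codimension
$p+\age([a,b])+\dim X^{a,b}$, so only classes of degree $0$ contribute.
\end{proof}

\section{The stringy Chern character}\label{sec:chern}

Each assertion about $\CCh$ is now a short consequence of \eqref{eq:GRR}.

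\begin{proof}[Proof of Main Result~\ref{res:two}]
The ordinary Chern character is bijective \cite[Example~15.2.16]{Fu} and Todd
classes are invertible, so $\CCh$ is bijective. It is equivariant and preserves
the unit. By \eqref{eq:cob},
\[
TX^{g,h}-TX^{gh}-\crr(g,h)-\cs_{gh}=-\cs_g-\cs_h.
\]
So \eqref{eq:GRR} and the projection formula give
\begin{equation}\label{eq:hom}
\CCh(u*v)=\mu_*\bigl(\ch(u)\ch(v)\,e(\crr(g,h))\td(-\cs_g-\cs_h)\bigr)
=\CCh(u)*\CCh(v).
\end{equation}
Applying \eqref{eq:GRR} to the map from $X^{a,b}$ to a point, with
$E=TX^{a,b}+\cs_{[a,b]}$, gives
\[
\tau_{a,b}(u)=\int_{X^{a,b}}\ch(u)\,e(E)\td(-\cs_{[a,b]})=\tau_{a,b}(\CCh(u)).
\]
If $f$ is equivariant and \'etale, then $TX\cong f^*TY$ equivariantly, so
$f^*\cs_g=\cs_g$. Hence $\CCh$ commutes with $f^*$. The last formula follows on
multiplying the identity $f_*(\ch(u)\td(TX^g))=\ch(f_*u)\td(TY^g)$ by
$\td(-\cs_g)$.
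\end{proof}

The pairing is not preserved, but \eqref{eq:GRR} and \eqref{eq:inv} show how it
changes. For $u\in K(X^g)$ and $v\in K(X^{g^{-1}})$,
\begin{equation}\label{eq:pair}
\eta(u,v)=\int_{X^g}\CCh(u)\,\CCh(v)\td(TX).
\end{equation}

\begin{rem}\label{rem:etale}
If the \'etale map $f$ preserves stabilizers, then the fixed loci in $X$ are the
preimages of those in $Y$, and $f^*$ respects the stringy product by flat base
change. This is asserted without the hypothesis in \cite[Theorem~6.3]{JKK}, but
then it can fail. Let $G=\{1,g\}$ act freely on an elliptic curve $X$, and
trivially on $Y=X/G$. The class $1\in F(Y^g)$ squares to the unit, yet it pulls
back to zero because $X^g$ is empty.
\end{rem}

\section{Relation to the Fantechi-G\"ottsche bundle}\label{sec:FG}

The argument in this section is not new. It is the Riemann-Roch computation
behind the Chevalley-Weil formula \cite{CW}, used as in \cite{FG,He}.

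Let $g_1g_2g_3=1$, let $r_j$ be the order of $g_j$, and put
$H=\langle g_1,g_2\rangle$. Let $p\colon C\to\mathbb P^1$ be the connected
$H$-cover with monodromies $g_1,g_2,g_3$ at three points. Over the $j$-th of
these lies a point with stabilizer $\langle g_j\rangle$, near which $g_j$ acts by
$z\mapsto e^{2\pi i/r_j}z$. The obstruction bundle of \cite{FG} is
$(H^1(C,\co_C)\otimes W)^H$ with $W=TX|_{X^H}$.

\begin{prop}
For any $W$ as in Section~\ref{sec:key}, the bundle
$(H^1(C,\co_C)\otimes W)^H$ has class $\crr(W)$.
\end{prop}

\begin{proof}
For a representation $V$ of $H$, put $\cv:=(p_*\co_C\otimes V)^H$. By
\eqref{eq:iso} we must show that $h^1(\mathbb P^1,\cv)=r(V)$. Choose a basis of
$V$ with $g_jv_l=e^{2\pi ik_l/r_j}v_l$ and $0\le k_l<r_j$. The sections
$z^{k_l}v_l$ form a basis of $\cv$ near the $j$-th branch point. So the
determinant of $p^*\cv\to\co_C\otimes V$ vanishes to order
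$r_j\age(g_j|_V)$ at each of the $|H|/r_j$ points above that branch point, and
it has no zeros away from the branch points. Hence
$\deg\cv=-\sum_j\age(g_j|_V)$. Since $h^0(\cv)=\dim V^H$, Riemann-Roch gives
$h^1(\cv)=\dim V^H-\dim V-\deg\cv=r(V)$.
\end{proof}

\section{The orbifold K-theory of a stack}\label{sec:stack}

In this section $\cx$ is a smooth Deligne-Mumford stack of finite type with the
\emph{resolution property}, meaning that each coherent sheaf is a quotient of a
vector bundle. So that the push-forwards in the definitions exist, $\cx$ is
understood to be separated, and to be proper wherever the pairing or the trace
is mentioned.

Let $I^n$ be the stack of tuples $(x,g_1,\dots,g_n)$, where the $g_j$ are
automorphisms of an object $x$ of $\cx$. Over a chart $[U/\Gamma]$ with $\Gamma$
finite, it is $[\coprod U^{g_1,\dots,g_n}/\Gamma]$. So the $I^n$ are smooth, and
the maps between them given by words in the $g_j$ are finite and unramified. By
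\cite[Theorem~1.1]{To}, $\cx$ is the quotient of a quasi-affine scheme by some
$GL_N$, and therefore so is each $I^n$. Formulas \eqref{eq:excess} and
\eqref{eq:GRR} thus hold for these maps, by their equivariant versions
(\cite{EG1} and \cite[Theorem~3.8]{Ko} for the first, \cite[\S3]{EG2} for the
second).

We define $\oa(\cx):=A^\bullet(I^1)$ and $\okf(\cx):=K(I^1)$. The classes $\cs$
and $\crr$, the product, the pairing, the trace and $\CCh$ are given by the
earlier formulas, with $I^1$ in place of $X^g$ and $I^2$ in place of $X^{g,h}$
and $X^{a,b}$. A word in $g$ and $h$ now indicates pullback along the
corresponding map. For example, $\mu(x,g,h)=(x,gh)$, $\cs_{gh}=\mu^*\cs$, and
$TX^{gh}$ is read as $\mu^*TI^1$.

\begin{proof}[Proof of Main Result~\ref{res:three}]
The identity section of $I^1\to\cx$ is open and closed. So on a connected
component of $I^2$, the relations between $g$ and $h$ are the same at every
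point. They define a finite group $H$, which acts on the fibers of the pullback
$W$ of $T\cx$, with $W^H=TI^2$. Theorem~\ref{thm:eff} applies to $W$, so the
product and the trace are defined.

The proof of (1) in Section~\ref{sec:axioms} applies unchanged, using the two
Cartesian squares $I^3=I^2\times_{I^1}I^2$. So does \eqref{eq:hom}. The maps
$I^2\to I^1$ given by $gh$ and $hg$ are isomorphic, by conjugation. Hence the
involution $(g,h)\mapsto(h,g)$ preserves $\crr$ and $\mu_*$, and the product is
commutative. The pairing is invariant because the automorphism
$(g,h)\mapsto(h,(gh)^{-1})$ of $I^2$ preserves $\crr$, by \eqref{eq:R}.

Now let $\cx=[X/G]$, so that $I^n=[\coprod X^{g_1,\dots,g_n}/G]$. Give the
$G$-invariants of the stringy rings the pairing $|G|^{-1}\eta$ and the trace
$|G|^{-1}\sum_{a,b}\tau_{a,b}$. Let $\pi^*$ be the map that forgets equivariance.
It commutes with the pullbacks and push-forwards between the $I^n$, and it
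preserves $\cs$ and $\crr$. So it gives ring homomorphisms
$\okf(\cx)\to\ck(X,G)^G$ and $\oa(\cx)\to\ca(X,G)^G$ that commute with $\CCh$.
With rational coefficients the second is bijective, and it preserves the pairing
and the trace because $\pi$ has degree $|G|$.

Taking invariants in Main Result~\ref{res:two} now gives a trace-preserving
ring isomorphism $\ok(\cx)\to\oa(\cx)$, and the required factorization. This
isomorphism and \eqref{eq:pair} express the product, trace and pairing of
$\ok(\cx)$ in terms of $\cx$ alone.
\end{proof}

\begin{rem}\label{rem:trace}
Contrary to \cite[\S9.1]{JKK}, the map $\okf(\cx)\to\oa(\cx)$ need not preserve
the trace. Let $\cx=B(\mathbb Z/2)$, and let $L$ be the sign representation on
the identity component of $I^1$. Then $\CCh(1-L)=0$. But $I^2$ consists of four
copies of $\cx$, and push-forward to a point takes invariants, so $1-L$ has
trace $4$.
\end{rem}

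\section{Stringy topological K-theory and cohomology}\label{sec:top}

In this section $X$ is a compact manifold with a $G$-invariant almost complex
structure, and $F$ is cohomology or $\mathbb Z/2$-graded topological K-theory.
Formula \eqref{eq:excess} holds for clean intersections
\cite[Proposition~3.3]{Qu}, formula \eqref{eq:GRR} holds, and $\ch$ is bijective
\cite[V.3--V.4]{Kar}. So Sections~\ref{sec:key}--\ref{sec:chern} apply as they
stand, with the usual signs and with the degree shift $2\age(g)$. Here one can
say more.

\begin{prop}
Both algebras $\bigoplus_gF(X^g)$ are $G$-Frobenius superalgebras. That is, in
addition to the above, $\eta$ is nondegenerate, and for $v\in F(X^{[a,b]})$ the
supertrace of $w\mapsto v*\rho(b)w$ on $F(X^a)$ is $\tau_{a,b}(v)$.
\end{prop}

\begin{proof}
By Main Result~\ref{res:two} and \eqref{eq:pair}, it suffices to treat
cohomology. There $\eta$ is nondegenerate by Poincar\'e duality. We may take $v$
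to be even, since otherwise both traces vanish.

Put $Y=X^{a,bab^{-1}}$ and $\crr=\crr([a,b],bab^{-1})$. Let
$\mu,f\colon Y\to X^a$ be the inclusion and the map $y\mapsto b^{-1}y$. The
operator in question is $w\mapsto\mu_*(v\,e(\crr)f^*w)$. By the K\"unneth formula
for the diagonal $\Delta$ of $X^a$, its supertrace is
$\int_Yv\,e(\crr)\,(\mu,f)^*\Delta_*1$. The embedding $(\mu,f)$ meets $\Delta$
cleanly in $X^{a,b}$, with excess class $E=TX^a-TY+TX^{a,b}$. On $X^{a,b}$ we
have $\cs_{bab^{-1}}=\cs_a$, so $\crr+E=TX^{a,b}+\cs_{[a,b]}$ by \eqref{eq:cob}.
Now \eqref{eq:excess} turns the integral into $\tau_{a,b}(v)$.
\end{proof}

\end{document}
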